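\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,a4wide}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\f}{\mathbf f}
\newcommand{\bp}{\mathbf p}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\newcommand{\bv}{\mathbf v}
\newcommand{\sn}{\mathsf n}
\new\command{\sv}{\mathsf v}
\newcommand{\sS}{\mathsf S}
\newcommand{\ve}{\varepsilon}
\newcommand{\pf}{\noindent{\bf Proof. }}
\newcommand{\done}{\hfill$\spadesuit$\medskip}
\newcommand{\step}[1]{\medskip\noindent{\bf Step #1.} }

\begin{document}
\title{The exceptional set in Khintchine's theorem\\ on planar curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
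\maketitle

\begin{abstract}
Beresnevich, Dickinson and Velani proved that almost every point of a non-degenerate planar curve is simultaneously $\psi$--approximable if $\sum\psi(q)^2$ diverges. We determine the size of the set of exceptions. On a $C^{(2)}$ curve we find the rate at which the exceptions are eliminated, with the sharp constant $4/\zeta(3)$. For a range of functions $\psi$ we obtain an exact zero--infinity law for their Hausdorff measure, valid for every dimension function. On a smooth curve, and for every $\psi$ below a small multiple of Dirichlet's function, we show that the exceptional set has exactly the same codimension as it has in the plane.
\end{abstract}

\section{Introduction}

A theorem of Khintchine type for divergence says that a certain exceptional set is null. That set is typically large in other senses, and it should shrink as the relevant series diverges faster. In this paper we make this relationship precise for simultaneous approximation on planar curves.

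\subsection{Background and the problems}

An \emph{approximating function} is a non-increasing function $\psi:\N\to\R^+$. Let $\cS_2(\psi)$ be the set of $\by\in\R^2$ for which
\begin{equation}\label{basic}
|q\by-\bp|<\psi(q)
\end{equation}
has infinitely many solutions $(q,\bp)\in\N\times\Z^2$. We write $|\cdot|$ both for the supremum norm and for Lebesgue measure. Our starting point is Theorem 1 of \cite{BDV}.

\medskip\noindent{\bf Theorem BDV.} {\it Let $f\in C^{(3)}(I)$ with $f''\ne0$ almost everywhere on the interval $I$. If $\sum\psi(q)^2=\infty$, then
$$\cE(\psi):=\{x\in I:(x,f(x))\notin\cS_2(\psi)\}$$
has Lebesgue measure zero.}\medskip

The convergence counterpart is due to Vaughan and Velani \cite{VV}, and Beresnevich and Zorin \cite{BZ} extended the theorem to $C^{(2)}$ curves. Khintchine's theorem is now known on all non-degenerate manifolds \cite{B12,BY,BD}, also with weights \cite{BDY}. In each case the conclusion for divergence is that the exceptional set is null. This leaves two problems. Let $\cE(Q_0,Q)$ be the set of $x\in I$ for which (\ref{basic}), with $\by=(x,f(x))$, has no primitive solution with $Q_0<q\le Q$.

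\medskip\noindent{\bf Problem 1.} Find the rate at which $|\cE(Q_0,Q)|$ tends to zero.

\medskip\noindent{\bf Problem 2.} Find the Hausdorff measure and dimension of $\cE(\psi)$.\medskip

For independent variables these questions go back to Kurzweil \cite{Ku} and Hensley \cite{He}. Simmons \cite{Si} found the first order asymptotics in all dimensions. In particular, he showed that $\R^2\setminus\cS_2(\kappa q^{-1/2})$ has codimension $(\frac{8}{3\zeta(3)}+o(1))\kappa^2$ as $\kappa\to0$.

Less is known on curves. By the solution of Davenport's problem due to Badziahin and Velani \cite{BV}, $\dim\cE(\kappa q^{-1/2})\to1$ as $\kappa\to0$. Koivusalo and Ward \cite{KW} recently used porosity to bound this dimension from above. To our knowledge, neither problem has been solved to first order on any curve.

From now on $I$ is a compact interval, $f\in C^{(2)}(I)$, and $f''$ does not vanish on $I$. Constants may depend on $f$ and $I$.

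\subsection{The Lebesgue theory}

Put
$$\Sigma(Q):=\frac4{\zeta(3)}\sum_{q\le Q}\psi(q)^2,\qquad
\Delta(Q):=\sum_{q\le Q}\psi(q)^2\big(q\psi(q)^2\big)^{1/5}.$$

\begin{theorem}\label{T1}
There are $\kappa_0,Q_1>0$ such that for any approximating function with $\psi(q)\le\kappa_0q^{-1/2}$ and any $Q>Q_0\ge Q_1$,
$$\log|\cE(Q_0,Q)|=-\big(\Sigma(Q)-\Sigma(Q_0)\big)+O\big(1+\Delta(Q)-\Delta(Q_0)\big).$$
\end{theorem}

A restriction of this shape on $\psi$ is natural, since $\cE(q^{-1/2})$ is empty by Dirichlet's theorem. Theorem BDV follows on applying Theorem \ref{T1}, on compact subintervals of $\{f''\neq0\}$, to $\min\{\psi(q),\kappa q^{-1/2}\}$ with $\kappa$ small. By monotonicity the series for this function still diverges.

\subsection{The Hausdorff measure/dimension theory}

A \emph{dimension function} is a continuous increasing function $h:\R^+\to\R^+$ with $h(r)\to0$ as $r\to0$. We write $\cH^h$ for the associated Hausdorff measure.

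\begin{theorem}\label{T2}
There is $C_0>0$ with the following property. Let $\psi(q)\le\kappa_0q^{-1/2}$ be an approximating function with $\sum\psi(q)^2=\infty$, and let $h$ be a dimension function. Then
$$\cH^h(\cE(\psi))=\begin{cases}
0&\text{if }\ \liminf\limits_{r\to0}\dfrac{h(r)}r\,e^{-\Sigma(r^{-2/3})+C_0\Delta(r^{-2/3})}=0,\\[2ex]
\infty&\text{if }\ \liminf\limits_{r\to0}\dfrac{h(r)}r\,e^{-\Sigma(r^{-2/3})-C_0\Delta(r^{-2/3})}>0.
\end{cases}$$
\end{theorem}

If $q\psi(q)^2\to0$ then $\Delta=o(\Sigma)$, so the constant $4/\zeta(3)$ is sharp for every such $\psi$. If $\Delta$ is bounded, the two cases are complementary.

\begin{corollary}\label{C1}
Suppose that $\sum\psi(q)^2=\infty$ and $\sum q^{1/5}\psi(q)^{12/5}<\infty$. For any dimension function $h$, the measure $\cH^h(\cE(\psi))$ is zero if
$$\liminf_{r\to0}\,r^{-1}h(r)\,e^{-\Sigma(r^{-2/3})}=0,$$
and is infinite otherwise.
\end{corollary}

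\noindent{\bf Example.} Let $\psi(q)^2=a/(q\log q)$ for large $q$, and $h(r)=r(\log1/r)^b$ for small $r$. Then $\cH^h(\cE(\psi))$ is zero for $b<4a/\zeta(3)$ and infinite for $b\ge4a/\zeta(3)$. Theorem BDV is the case $b=0$.

\begin{corollary}
As $\kappa\to0$, we have $\ \dim\cE(\kappa q^{-1/2})=1-\dfrac{8}{3\zeta(3)}\kappa^2+O(\kappa^{12/5})$.
\end{corollary}

\subsection{The curve and the plane}

The term $\Delta$ allows for correlations between different approximations. These are present in the plane as well, so the best one can hope for in general is that the curve behaves exactly as the plane does. For smooth curves we prove this. Let $\cE^\square(Q_0,Q)$ be the set of $\by\in[0,1]^2$ for which (\ref{basic}) has no primitive solution with $Q_0<q\le Q$.

\begin{theorem}\label{T3}
Suppose also that $f\in C^{(\infty)}(I)$. There are $\kappa_1,\eta_0,Q_2>0$ such that for any approximating function with $\psi(q)\le\kappa_1q^{-1/2}$ and any $Q>Q_0\ge Q_2$,
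\begin{equation}\label{T3a}
|\cE(Q_0,Q)|=\big(1+O(Q_0^{-\eta_0})\big)\,|I|\,|\cE^\square(Q_0,Q)|,
\end{equation}
uniformly in $Q$. Moreover,
\begin{equation}\label{T3b}
\dim\cE(\psi)=\dim\big(\R^2\setminus\cS_2(\psi)\big)-1 .
\end{equation}
\end{theorem}

The main difficulty in all three theorems is that $\cE(Q_0,Q)$ is small, so rational points must be shown to be well distributed \emph{relative to this set}. We argue inductively, in the spirit of the local lemma as used by Peres and Schlag \cite{PS}. The rate at which the set has shrunk so far controls how much of it can lie near almost tangent rational lines. The role of such lines is familiar from \cite{BDV,BV,BY}.

Theorems \ref{T1} and \ref{T2} need only the geometry of numbers and an estimate from \cite{BKM}. Theorem \ref{T3} uses Yang's effective equidistribution theorem \cite{Ya}, together with an average over tangent directions as in Marstrand's projection theorem.

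\section{Rational points close to the curve}

\subsection{Notation}

Write $\f(x)=(x,f(x))$ and $\psi(y)=\psi(\lceil y\rceil)$. For an integer $t\ge0$ consider the unimodular lattice
$$\Lambda_t(x):=\{(4^{-t}q,\,2^t(\bp-q\f(x))):(q,\bp)\in\Z^3\}.$$
Moving $x$ by $\xi$ moves the vector $(u,\bz)\in\Lambda_t(x)$ by $O(8^t|u\xi|)$ and does not change $u$. For a non-increasing $\phi:(\frac14,1]\to[0,1]$ let
$$\Omega(\phi):=\{(u,\bz):\tfrac14<u\le1,\ |\bz|<\phi(u)\},\qquad\tau(\phi):=\operatorname{vol}\Omega(\phi)/\zeta(3).$$
Let $N_t(\phi;x)$ be the number of primitive vectors of $\Lambda_t(x)$ in $\Omega(\phi)$, and let $A_t(\phi):=\{x\in I:N_t(\phi;x)\ge1\}$.

Put $\phi_t(u):=2^t\psi(4^tu)$, $A_t:=A_t(\phi_t)$ and $\tau_t:=\tau(\phi_t)$. Then $A_t$ is relatively open and
$$\tau_t=\Sigma(4^t)-\Sigma(4^{t-1}),\qquad \cE(4^{t_0},4^T)=I\setminus\textstyle\bigcup_{t_0<t\le T}A_t .$$
As $\psi$ is monotonic, $\cE(\psi)$ differs from $I\setminus\limsup A_t$ by a countable set.

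For $l=(l_0,l_1,l_2)\in\Z^3$ write $l(x)=l_0+l_1x+l_2f(x)$, and let
$$\Gamma_t(x):=\{(4^tl(x),\,2^{-t}l'(x),\,2^{-t}l_2):l\in\Z^3\}.$$
The dual lattice $\Gamma_t^*(x)$ is the image of $\Lambda_t(x)$ under $(u,z_1,z_2)\mapsto(u,z_1,z_2-f'(x)z_1)$. Let $B_t(a,b,c)$ be the set of $x\in I$ for which $\Gamma_t(x)$ has a non-zero vector in $[-a,a]\times[-b,b]\times[-c,c]$. The set on which we cannot count rational points is
$$D_t(w):=B_t(2^w,2^{-3w},2^w).$$

We quote the following case of \cite[Theorem 1.4]{BKM}; see also \cite[\S4.2]{BDV}. Let $0<\delta<1\le T$, $0<K\le T$ and $\delta KT\le1$. Then the set of $x\in I$ with $|l(x)|\le\delta$, $|l'(x)|\le K$ and $|l_2|\le T$ for some $l\ne0$ has measure $\ll\max\{\delta^{1/3},(\delta KT)^{1/9}\}$. Hence
\begin{equation}\label{bkm}
|D_t(w)|\ll2^{-w/9}\qquad(1\le w\le t).
\end{equation}

Cut $I$ into $8^t$ disjoint intervals of equal length, the intervals of \emph{generation} $t$. For $K\subset I$ let $K[t]$ be the union of those which meet $K$. Fix $\gamma:=10^{-7}$ and put
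$$\|K\|_t:=\max_{0\le j\le t}2^{-\gamma j}\,\big|K[t-j]\big| .$$
Note that $\|K\|_{t-j}\le2^{\gamma j}\|K\|_t$, and that $|I|\le2^{\gamma t}\|K\|_t$ if $K\ne\emptyset$.

\subsection{A relative form of (\ref{bkm})}

\begin{lemma}\label{L1}
Let $w$ be a sufficiently large integer and let $K\subset I$ be measurable.

{\rm(i)} If $t\ge w$, then $|K\cap D_t(w)|\le2^{-w/20}\|K\|_t$.

{\rm(ii)} If $t\ge40w$ and $a,b,c\in[2^{-3w},2^w]$, then
$$|K\cap B_t(a,b,c)|\ll(2^{18\gamma w}abc+2^{-w/20})\|K\|_t .$$
\end{lemma}

\pf Let $t,a,b,c$ be as in (ii) and put $s=18w$. Let $J$ be an interval of generation $t-s$ containing a point $x_0\notin D_{t-s}(2w)$. We first show that
\begin{equation}\label{loc}
|J\cap B_t(a,b,c)\setminus D_t(2w)|\ll abc\,|J| .
\end{equation}

Let $x$ lie in this set, with associated vector $l$. Since $x\notin D_t(2w)$, we have $b'/2<2^{-t}|l'(x)|\le b'$ for some $b'=2^{-i}b>2^{-6w}$. On $J$ the function $2^{-t}l'$ varies by $O(c8^{s-t})=O(2^{-65w})$, so $|l'|\asymp2^tb'$ throughout $J$. Thus $l$ accounts for a subset of $J$ of measure $\ll a8^{-s}|J|/b'$.

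The vector of $\Gamma_{t-s}(x_0)$ given by $l$ lies in a box with sides $\asymp2^sb',\,2^sb',\,2^sc$, all of which are $\gg2^{12w}$. The first minimum of this lattice is at least $2^{-6w}$, so its last minimum is $\ll2^{12w}$. The box therefore contains $\ll8^sb'^2c$ lattice points. Summing over $b'$ gives (\ref{loc}).

It follows that
\begin{equation}\label{rec}
|K\cap B_t(a,b,c)|\le|K\cap D_t(2w)|+|K\cap D_{t-s}(2w)|+O(2^{\gamma s}abc\,\|K\|_t).
\end{equation}
If $t<40w$, then (i) follows from (\ref{bkm}), because $1/9-40\gamma>1/20$. For larger $t/w$ we use induction on $\lfloor t/w\rfloor$. By (\ref{rec}),
$$|K\cap D_t(w)|\le2^{18\gamma w}\big(2\cdot2^{-w/10}+O(2^{-w})\big)\|K\|_t\le2^{-w/20}\|K\|_t .$$
Finally, (ii) follows from (i) and (\ref{rec}). \done

\subsection{Counting}

\begin{lemma}\label{L2}
Let $t\ge40w$, and let $J$ be an interval of generation $t-2w$ not contained in $D_t(w)$. Then $N_t(\phi;x)\ll2^{6w}$ on $J$, and
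$$\int_JN_t(\phi;x)\,dx=\big(\tau(\phi)+O(2^{-w})\big)|J| .$$
\end{lemma}

\pf Take $x_0\in J\setminus D_t(w)$. Put $\theta=f'(x_0)$, $R=2^{6w}$ and $J'=8^t(J-x_0)$, so that $|J'|=|I|R$. For $r\in J'$, the vector $(u,y,z)\in\Gamma_t^*(x_0)$ with $|u|\le1$ corresponds to
$$\big(u,\ y-ru,\ z+\theta(y-ru)+O(8^{-t}R^2)\big)\in\Lambda_t(x_0+8^{-t}r).$$
The error is $O(2^{-w})$, and we may discard it at the cost of changing $\phi$ by that amount. We must then evaluate $8^{-t}\sum W$ over the primitive vectors, where
$$W(u,y,z)=u^{-1}\big|\{\xi:(y-\xi)/u\in J',\ (u,\xi,z+\theta\xi)\in\Omega(\phi)\}\big| .$$

Use the coordinates $(u,y/R,z)$. In them $W$ is bounded, has bounded support, and has integral $|I|\operatorname{vol}\Omega(\phi)$. Moving a point by $\delta\le1$ has no more effect on $W$ than replacing $\phi(u)$ by $\phi(u\mp\delta)\pm\delta$, moving the ends of $(\frac14,1]$ and of $J'/R$ by $O(\delta)$, and multiplying by $1+O(\delta)$. As $\phi$ is monotonic, the oscillation of $W$ on $\delta$--balls has integral $O(\delta)$.

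In these coordinates the lattice, $\Gamma'$ say, has covolume $1/R$. Its dual has no non-zero vector of norm at most $2^w$, since $x_0\notin D_t(w)$. By Mahler's transference theorem, the minima of $\Gamma'$ satisfy $\lambda_1\le\lambda_2\le\lambda_3\ll2^{-w}$. This gives the bound for $N_t$. It also shows that for $k\le2^w$,
$$\textstyle\sum_{k\Gamma'}W=k^{-3}R\big(\int W+O(k2^{-w})\big).$$
The sums with $k>2^w$ vanish unless $k\ll R$, and together they contribute
$$\ll\sum_{2^w<k\ll R}\Big(\frac1{k\lambda_1}+\frac1{k^2\lambda_1\lambda_2}+\frac R{k^3}\Big)\ll Rw4^{-w}.$$
M\"obius inversion completes the proof. \done

\begin{lemma}\label{L3}
Let $\ve>0$ be small, $w=\lceil100\log_2(1/\ve)\rceil$, $t\ge10^4w$ and $\phi\le2\ve$. If $K$ is a union of intervals of generation $t-2w$, then
$$|K\cap A_t(\phi)|=\tau(\phi)|K|+O(\ve^3\|K\|_t).$$
\end{lemma}

\pf Let $K'$ be the union of those intervals of $K$ which are not contained in $D_t(w)$, and write $N=N_t(\phi;\cdot)$. By Lemma \ref{L1}, $|K\setminus K'|\le\ve^5\|K\|_t$. In view of Lemma \ref{L2}, it remains to bound
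\begin{equation}\label{mult}
\int_{K'}(N-1_{N\ge1})=\sum_{1\le k\ll2^{6w}}|K'\cap\{N>k\}| .
\end{equation}

If $N(x)>k$, then $\Gamma_t^*(x)$ has pairwise independent vectors $\bv_0,\dots,\bv_k$ in a box $(0,1]\times[-C\ve,C\ve]^2$. Any three have integer determinant of size $O(\ve^2)$, so they all lie in a plane. Order them by angle. The triangles $(0,\bv_{i-1},\bv_i)$ have disjoint interiors. Each $\bv_{i-1}\times\bv_i$ is a non-zero integer multiple of the primitive vector of $\Gamma_t(x)$ normal to the plane. Comparing the areas of the projections of the triangles with the faces of the box, we get $x\in B_t(C'\ve^2/k,\,C'\ve/k,\,C'\ve/k)$.

By Lemma \ref{L1}(ii), with $130w$ in place of $w$, the sum (\ref{mult}) is
$$\ll(2^{2340\gamma w}\ve^4+2^{-w/2})\|K\|_t\ll\ve^3\|K\|_t .$$
\done

\section{Proof of Theorems \ref{T1} and \ref{T2}}

\subsection{The removal process}

Let $\ve_*>0$ be a small constant and let $t_0\ge1/\ve_*$. Suppose that for $t,j>t_0$,
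\begin{equation}\label{adm}
\max\{\sup\phi_t,\,1/t\}\le\ve_t\le\ve_*,\qquad\ve_t\le(1+|t-j|)\,\ve_j .
\end{equation}
The sequence $n_t:=t+\lceil\log_2(1/\ve_t)\rceil$ is then non-decreasing. Let $E_t^+$ be the union of the intervals of generation $n_t$ which meet $A_t$, and $E_t^-$ the union of those contained in $A_t$. Then
\begin{equation}\label{sand}
A_t(\max\{\phi_t-C\ve_t^3,0\})\subset E_t^-\subset A_t\subset E_t^+\subset A_t(\phi_t+C\ve_t^3).
\end{equation}
Let $Y_t$ be a union of intervals of generation $t$. Fix a sign, put $K_t=I$ for $t\le t_0$, and put
$$K_t=K_{t-1}\setminus(E_t^\pm\cup Y_t)\qquad(t>t_0).$$

\begin{proposition}\label{P}
Suppose that $|Y_j|\le\ve_j^{12/5}|K_{j-1}|$ for $t_0<j\le t$. Then
\begin{equation}\label{low}
|K_t|\ge|K_{t-1}|\exp(-\tau_t-2\ve_t^{12/5})\qquad\text{and}\qquad|K_t[t]|\le2|K_t| .
\end{equation}
If the sign is $-$ and all the $Y_j$ are empty, then also
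\begin{equation}\label{up}
|K_t|\le|K_{t-1}|\exp(-\tau_t+\ve_t^{12/5}).
\end{equation}
\end{proposition}

\pf By induction on $t$, we may assume that $|K_{j-1}|\le\exp(O(\ve_j^2))|K_j|$ for $t_0<j<t$. Let $\ve=\ve_t$, let $w$ be as in Lemma \ref{L3}, and put $s=4w$ and $K=K_{t-s}$. By (\ref{adm}),
$$|K|=(1+O(s^3\ve^2))\,|K_{t-1}| .$$
Also $n_{t-k}\le t-k/2$ for $s\le k<t-t_0$. So $K$ is a union of intervals of generation $t-2w$, and $K[t-j]\subset K_{t-s-2j}$. For $\ve_*$ small the last set has measure at most $2^{\gamma j}|K|$, whence $\|K\|_t=|K|$. Lemma \ref{L3} and (\ref{sand}) now give
\begin{equation}\label{main}
|K\cap E_t^\pm|=(\tau_t+O(\ve^3))\,|K_{t-1}| .
\end{equation}
Both $K_{t-1}$ and $K_t[t]$ lie in $K$, so (\ref{low}) follows.

To deduce (\ref{up}) from (\ref{main}), it suffices to show that
\begin{equation}\label{pair}
|K\cap A_t\cap A_{t-i}|\ll s^2\,2^{18\gamma w}\ve^{5/2}|K|\qquad(0<i<\min\{s,t-t_0\}),
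\end{equation}
because $s^32^{18\gamma w}\ve^{5/2}=o(\ve^{12/5})$. Let $C$ be a large constant, let $C'$ be a larger one, and put $Z=B_t(C'\ve^{3/2},C'\ve^{1/2},C'\ve^{1/2})$. By Lemma \ref{L1}(ii), $|K\cap Z|$ satisfies the bound in (\ref{pair}). Taking cross products gives the following.

\medskip
$(*)$ \ If $x\in A_t\setminus Z$, then all $(u,\bz)\in\Lambda_t(x)$ with $|u|\le1$ and $|\bz|\le C\ve^{1/2}$ are proportional.
\medskip

\noindent{\bf Case (a):} $2^is\ve\le\ve^{1/2}$. A vector of $\Lambda_{t-i}(x)$ in $\Omega(\phi_{t-i})$ becomes a vector of $\Lambda_t(x)$ with $0<u\le\frac14$ and $|\bz|\le2^is\ve$. Distinct primitive vectors with $u>0$ are not proportional. So $A_t\cap A_{t-i}\subset Z$ by $(*)$.

\smallskip
\noindent{\bf Case (b):} $2^is\ve>\ve^{1/2}$. Choose $n\ge t$ with $8^{t-n}\asymp\ve^{1/2}$. Let $J$ be an interval of generation $n$ which meets $K\cap A_t\cap A_{t-i}\setminus Z$. By $(*)$, all points of $J\cap A_t$ arise from the same $(q,\bp)$. Hence $|J\cap A_t|\ll\ve8^{-t}\ll\ve^{1/2}|J|$.

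Since $8^{-i}\ve^{1/2}\le s\ve$, we also have $J\subset K\cap A_{t-i}(Cs\ve)$. By Lemma \ref{L3}, applied at time $t-i$ to $K[t-i-2w]$, this set has measure $\ll s^2\ve^22^{6\gamma w}|K|$. Summing over $J$ proves (\ref{pair}). \done

To construct $(\ve_t)$, suppose we are given numbers $\delta_t\ge0$ with $\sum\delta_t\le\ve_*^{12/5}$. Take $\kappa_0=\ve_*/2$ and put
$$b_j=\max\{\sup\phi_j,\ 1/j,\ \delta_j^{5/12}\},\qquad\ve_t=\sup_{j>t_0}\frac{b_j}{1+|t-j|}.$$
Then (\ref{adm}) holds. Since $12/5>2$ and $\psi$ is monotonic,
\begin{equation}\label{sum}
\sum_{t_0<t\le T}\ve_t^{12/5}\ll1+\sum_{t_0<j\le T}b_j^{12/5}\ll1+\Delta(4^T)-\Delta(4^{t_0}).
\end{equation}

\subsection{Proof of Theorem \ref{T1}}

Multiplying $Q$ by a constant changes $\Sigma(Q)$ and $\Delta(Q)$ by $O(1)$. So we may assume that $Q_0=4^{t_0}$ and $Q=4^T$. Take $\delta_t=0$ and $Y_t=\emptyset$. The set $\cE(Q_0,Q)$ lies between the sets $K_T$ given by the two signs, and the theorem follows from Proposition \ref{P} and (\ref{sum}). \done

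\subsection{Proof of Theorem \ref{T2}}

Up to a countable set, $\cE(\psi)$ is the increasing union of the compact sets $\mathcal K(t_0)=I\setminus\bigcup_{t>t_0}A_t$.

\medskip\noindent{\bf The zero part.} Fix $t_0$, and take the sign $-$ and $Y_t=\emptyset$. Given a small $r$, choose $t$ with $|I|8^{-t}\le r<|I|8^{1-t}$. Then $\mathcal K(t_0)\subset K_t[t]$. By Proposition \ref{P} and (\ref{sum}), this set consists of
$$\ll_{t_0}r^{-1}\exp\big(-\Sigma(r^{-2/3})+C_0\Delta(r^{-2/3})\big)$$
intervals of length at most $r$. Hence $\cH^h(\mathcal K(t_0))=0$.

\medskip\noindent{\bf The infinity part.} Put $\varpi_t=\exp(-\Sigma(4^t)-C_0\Delta(4^t))$. By hypothesis, $r\ll h(r)\varpi_t$ when $r\asymp8^{-t}$.

Suppose that $\cH^h(\cE(\psi))<H<\infty$, and let $t_0$ be large. Cover $\mathcal K(t_0)$ by open intervals $O_i$ of length less than $|I|8^{-t_0}$ with $\sum h(|O_i|)<H$. Let $Y_t$ be the union of the intervals of generation $t$ which meet some $O_i$ with $|I|8^{-t}\le|O_i|<|I|8^{1-t}$. Then $\sum_t|Y_t|/\varpi_t\ll H$.

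For a small constant $c>0$, put $\delta_t=|Y_t|\varpi_{t_0}/(c\varpi_{t-1})$. Since $\varpi_{t_0}\to0$, we have $\sum\delta_t\le\ve_*^{12/5}$ for large $t_0$. Run the process with the sign $+$. We claim that
$$|K_t|\ge c\,\varpi_t/\varpi_{t_0}\qquad(t\ge t_0).$$
If this holds before time $t$, then $|Y_j|\le\delta_j|K_{j-1}|$ for $j\le t$. So (\ref{low}) and (\ref{sum}) give the claim at time $t$, provided that $c$ is small and $C_0$ is large. These choices do not depend on $t_0$.

Thus none of the nested compact sets $I\setminus(\bigcup_{t_0<j\le t}A_j\cup\bigcup_iO_i)$ is empty; here we take the cover to be finite, as we may. This contradicts the fact that the $O_i$ cover $\mathcal K(t_0)$. \done

\section{Random lattices}

We prove Theorem \ref{T3} by comparing both the curve and the square with a random lattice. From now on, either $d=1$ and $\f$ is the smooth curve, or $d=2$, $I=[0,1]^2$ and $\f$ is the identity. In both cases $I$ is cut into cubes of generation $t$ as before, and Lebesgue measure is normalised so that $I$ has measure one.

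\subsection{Preliminaries}

Let $X$ be the space of unimodular lattices in $\R^3$. Give it the invariant probability measure $m$, and the metric induced by a right invariant Riemannian metric on $\mathrm{SL}_3(\R)$. Put $d\mu=dx\,dm$ on $I\times X$. An \emph{$L$--function} is a function with values in $[0,1]$ and Lipschitz constant at most $L$, where $L\ge1$.

Let $g=\operatorname{diag}(\frac14,2,2)$, let $\sn(\by)$ be the map $(u,\bz)\mapsto(u,\bz-u\by)$, and let $\mathsf v(\by)$ be its transpose. Then $g\,\sn(\by)g^{-1}=\sn(8\by)$, $g\,\mathsf v(\by)g^{-1}=\mathsf v(\by/8)$ and $\Lambda_t(x)=g^t\sn(\f(x))\Z^3$. Hence
\begin{equation}\label{shift}
\Lambda_t(x+8^{-t}r)=\sn\big(\f'(x)r+O(8^{-t}|r|^2)\big)\Lambda_t(x).
\end{equation}
Fix smooth even probability densities $\omega_d$ supported in the unit ball of $\R^d$, and put
$$M_\ell\Phi(x,\Lambda)=\int\Phi(x,\sn(\ell\f'(x)r)\Lambda)\,\omega_d(r)\,dr,\qquad
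V_\ell\varphi(\Lambda)=\int\varphi(\mathsf v(\ell\by)\Lambda)\,\omega_2(\by)\,d\by .$$
We use three known facts.

\medskip\noindent{\em Mixing.} There is $c>0$ such that for any $L$--function $\varphi$ on $X$, any $x$ and any $\ell\ge1$,
\begin{equation}\label{mix}
\textstyle\|V_\ell\varphi-\int\varphi\|_2+\|M_\ell\varphi(x,\cdot)-\int\varphi\|_2\ll L\ell^{-c}.
\end{equation}
This follows on expanding the squares and using the decay of matrix coefficients \cite[\S2.4]{KM}.

\medskip\noindent{\em Equidistribution.} There is $\eta\in(0,1)$ such that for any $L$--function $\Phi$ on $I\times X$,
\begin{equation}\label{equi}
\int_I\Phi(x,\Lambda_t(x))\,dx=\int\Phi\,d\mu+O(L2^{-\eta t}).
\end{equation}
For $d=2$ this is the effective equidistribution of expanding horospheres \cite{KM}. For $d=1$ we use Yang's theorem on expanding curves \cite[\S1]{Ya}. It states that if $\mathbf c:[0,1]\to\R^2$ is smooth, with $\mathbf c',\mathbf c''$ everywhere independent, then for some $\eta'>0$ and some Sobolev norm $\cS$,
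$$\int_0^1\varphi(g^t\sn(\mathbf c(r))\Z^3)\,dr=\int\varphi\,dm+O(2^{-\eta't}\cS(\varphi))\qquad(\varphi\in C_c^\infty(X)).$$

To deduce (\ref{equi}), let $\cS_k(\varphi)$ be the supremum of the derivatives of $\varphi$ of order at most $k$, weighted by $\lambda_1(\Lambda)^{-k}$. Let $Z_k$ be the set of $a\in C^\infty(I)$ such that
$$\Big|\int_Ia(x)\Big(\varphi(\Lambda_t(x))-\int\varphi\Big)dx\Big|\le k2^{-t/k}\cS_k(\varphi)\qquad\text{for all }t,\varphi .$$
Reparametrising the curve shows that every positive $a$, and so every $a$, lies in some $Z_k$. The $Z_k$ are closed, convex and symmetric, so by Baire's theorem one of them is a neighbourhood of $0$. Thus the estimate holds for all $a$, with fixed $k$ and an extra factor $O(\|a\|_{C^l})$.

Now freeze $x$ in $\Phi$ on the pieces of a smooth partition of unity of mesh $\delta$, mollify at scale $\delta$, and cut off smoothly where $\lambda_1<\delta$. The part cut off has mass $O(\delta)$ in $X$. It is controlled on the curve by applying the estimate to the cut-off function. The total error is $O(L\delta+\delta^{-C}2^{-t/k})$, which gives (\ref{equi}).

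\medskip\noindent{\em Smoothing} (Ricci and Stein \cite[\S2]{RS}). Fix a polynomial map $\R^n\to\mathrm{SL}_3(\R)$ which is a submersion at some point, and fix a ball in $\R^n$. There is $c>0$ with the following property. The image of any $C^1$ density $a$ supported in the ball has a density whose $L^1$ modulus of continuity at scale $\rho$ is $O(\|a\|_{C^1}\rho^c)$.

\subsection{The survival function}

Let $\chi_j(\Lambda)$ be $0$ if $\Lambda$ has a primitive vector in $\Omega(\phi_j)$, and $1$ otherwise. Let $\partial_j(\rho)$ be the set of $\Lambda$ such that $\chi_j$ is not constant on the ball of radius $\rho$ about $\Lambda$. By Siegel's mean value theorem and the monotonicity of $\psi$,
\begin{equation}\label{holes}
m\{\chi_j=0\}\ll\kappa_1^2,\qquad m(\partial_j(\rho))\ll\rho .
\end{equation}
In particular, for any constant $C$ the indicator of $\partial_j(C/L)$ is majorised by an $L$--function with integral $O(1/L)$. For $k\le T$ put
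$$F_k=\prod_{k\le j<T}\chi_j\circ g^{j-k},\qquad P_k=P(k,T)=\int F_k\,dm ,$$
and put $F_k=P_k=1$ for $k>T$.

Below, $\beta>0$ is chosen small in terms of all other constants, and then $\kappa_1$ is chosen small in terms of $\beta$. Implied constants do not depend on $\beta$, $\psi$, $k$ or $T$.

\begin{lemma}\label{L4}
There are constants $L_0$ and $C_1$ such that the following hold.

{\rm(a)} $P(k+1,T)\le2^\beta P(k,T)$ and $P(k,T-1)\le2^\beta P(k,T)$.

{\rm(b)} $\|F_k\circ\mathsf v(\by)-F_k\|_1\ll|\by|^{1/2}P_k$ for $|\by|\le1/L_0$.

{\rm(c)} $\int\varphi F_k\le L^{C_1\beta}(\int\varphi+L^{-1})P_k$ for every $L$--function $\varphi$ with $L\ge L_0$.
\end{lemma}

\pf We prove (b), (c) and the first part of (a) by downward induction on $k$. They are trivial for $k\ge T$.

By (\ref{holes}), $1-\chi_k\circ g^{-1}$ is majorised by a $\kappa_1^{-2}$--function with integral $O(\kappa_1^2)$. So (c) at $k+1$ gives $P_{k+1}-P_k\ll\kappa_1P_{k+1}$, which proves the first part of (a).

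Changing one factor at a time, we have
$$|F_k\circ\mathsf v(\by)-F_k|\le\sum_{i\ge0}\big(1_{\partial_{k+i}(C8^{-i}|\by|)}\circ g^i\big)\,\big(F_{k+i+1}\circ g^{i+1}\big).$$
By (c) at the later indices, the $i$th term has integral $\ll(8^{-i}|\by|)^{1/2}2^{\beta i}P_k$. This proves (b).

For (c), let $s=\lceil C\log_2L\rceil$ with $C$ a large constant. We have $F_k\le F_{k+2s}\circ g^{2s}$. By (b) at $k+2s$,
$$\int\varphi F_k\le\int(V_{8^s}\varphi)\,(F_{k+2s}\circ g^{2s})+O(8^{-s/2}P_{k+2s}).$$
The function $|V_{8^s}\varphi-\int\varphi|\circ g^{-2s}$ is an $8^{6s}$--function, and by (\ref{mix}) its integral is at most $L^{-3}$. By (c) at $k+2s$, its integral against $F_{k+2s}$ is at most $2L^{-2}P_{k+2s}$ when $\beta$ is small. Hence
$$\textstyle\int\varphi F_k\le(\int\varphi+L^{-1})\,2^{2\beta s}P_k ,$$
which is (c) with $C_1=4C$.

The second part of (a) is proved in the same way, with the order of the $\chi_j$ reversed and with $(g^{-1},\sn)$ in place of $(g,\mathsf v)$. \done

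Let $\sS_\rho$ denote averaging over $\mathrm{SL}_3(\R)$ against the probability density proportional to $\max\{0,\rho-\operatorname{dist}(\cdot,1)\}$. The next lemma shows that, along tangent segments, $F_k$ may be replaced by a function whose regularity does not depend on $T$.

\begin{lemma}\label{L5}
There is $\alpha\in(0,\frac1{20})$ such that for all small $\rho$ there is a function $G=G_{k,\rho}$ on $X$ with the following properties. It satisfies $0\le G\ll\rho^{-\alpha}P_k$, its Lipschitz constant is $O(\rho^{-1-\alpha}P_k)$, and
$$\|G-\sS_\rho F_k\|_1+\|M_\ell(G-F_k)\|_{L^1(\mu)}\ll\rho^{\alpha/2}P_k\qquad(\rho^{5\alpha}\le\ell\le1).$$
For $k=T$ we may take $G=1$.
\end{lemma}

\pf Write $F=F_k/P_k$. Let $E=\{\sS_{3\rho}F>\rho^{-\alpha}\}$ and $F'=F1_{X\setminus E}$. On the $\rho$--neighbourhood of $E$ we have $\sS_{5\rho}F\gg\rho^{-\alpha}$, so that neighbourhood has measure $O(\rho^\alpha)$. By Lemma \ref{L4}(c), $\|F-F'\|_1\ll\rho^{\alpha/2}$.

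The average of $F'$ over any $\rho$--ball in the group is $O(\rho^{-\alpha})$, because it is zero unless the ball contains a point outside $E$. Therefore $G=P_k\sS_\rho F'$ has all the stated properties, except possibly the one involving $M_\ell$. By dyadic summation, that property follows from
\begin{equation}\label{dy}
\|M_\ell D\|_{L^1(\mu)}\ll\rho^{\alpha/2},\qquad\text{where }D=(\sS_\rho-\sS_{\rho/2})F .
\end{equation}

Conjugation by $\mathsf v(\by)$ changes the kernel of $\sS_\rho$ by $O(|\by|)$ in $L^1$. So Lemma \ref{L4}(b) gives $\|D-VD\|_1\ll\rho^{\alpha/2}$, where $V=V_{\rho^\alpha}$. Put $D'=(\sS_\rho-\sS_{\rho/2})F'$, so that $\|D'\|_\infty\ll\rho^{-\alpha}$. It remains to bound $M_\ell VD'$.

Suppose that $d=1$. Since $f''\ne0$, the slope $\theta=f'(x)$ has a bounded density. Majorise it by a multiple of a smooth, compactly supported probability density. Then $\|M_\ell VD'\|^2_{L^2(\mu)}\ll\langle\mathsf AD',D'\rangle$, where the positive operator $\mathsf A$ averages over the elements
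$$\mathsf v(\by)\;\sn\big((r+r')(1,\theta)\big)\;\mathsf v(\by').$$
The parameters have a boundedly supported density with $C^1$ norm $O(\rho^{-C\alpha})$. For $d=2$ the same holds with middle factor $\sn(r+r')$.

The groups $\sn(\R^2)$ and $\mathsf v(\R^2)$ generate $\mathrm{SL}_3(\R)$. So for some absolute $N$, the product of $N$ such elements is a submersion at some point. By the smoothing property, $\|\mathsf A^ND'\|_1\ll\rho^{c-CN\alpha}$. By Jensen's inequality for the spectral measure,
$$\langle\mathsf AD',D'\rangle^N\le\langle\mathsf A^ND',D'\rangle\,\|D'\|_2^{2N-2}\ll\rho^{c-(C+2)N\alpha}.$$
As $c$, $C$ and $N$ are absolute, this gives (\ref{dy}) for $\alpha$ small. \done

\section{Proof of Theorem \ref{T3}}

Let $t_0$ be large. Put $U_k=\{x\in I:\chi_j(\Lambda_j(x))=1\text{ for }t_0\le j<k\}$ and $\eta_1=\eta/3$. We work with a sequence $(\pi_k)$, which is either $\pi_k=1$ or $\pi_k=P(t_0,k)$. In both cases $\pi_k\le2^\beta\pi_{k+1}$ and $\pi_k\ge2^{-\beta k}$.

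Consider the following statement, for $L$--functions $\Phi$ on $I\times X$ with $L_1\le L\le2^{\eta_1k}$:
\begin{equation}\label{H}
\int_{U_k}\Phi(x,\Lambda_k(x))\,dx\le L^{C_2\beta}\Big(\int\Phi\,d\mu+L^{-1}\Big)\pi_k .
\end{equation}
For $\pi_k=1$ it holds with $C_2=0$, by (\ref{equi}). Steps 1 and 2 draw consequences from (\ref{H}). Step 3 uses them with $\pi_k=1$ to prove (\ref{T3a}). Step 4 establishes (\ref{H}) for $\pi_k=P(t_0,k)$, and Steps 5 and 6 deduce (\ref{T3b}). Implied constants do not depend on $t_0$.

\step1 {\em If (\ref{H}) holds at the indices below $k$, and $2^{-\eta_1k/3}\le\ell\le1/L_1$, then}
\begin{equation}\label{bd}
|\{x\in\R^d:\operatorname{dist}(x,\partial U_k)\le\ell8^{-k}\}|\ll\ell^{1/2}\pi_k .
\end{equation}
Points near $\partial I$ are negligible. For any other $x$ in this set, there is $x'$ within $2\ell8^{-k}$ such that exactly one of $x,x'$ lies in $U_k$. Let $j$ be the first time at which one of them is removed. Then $x\in U_j$ and $\Lambda_j(x)\in\partial_j(C\ell8^{j-k})$.

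The times $j\le k/3$ involve $O(4^k)$ rational points. Each removes at most two intervals, or one rectangle. So these times contribute $O(2^{-k})$.

For $j>k/3$ apply (\ref{H}) with $L=\min\{8^{k-j}/\ell,\,2^{\eta_1j}\}$. The contribution is $\ll L^{-2/3}2^{\beta(k-j)}\pi_k$. The sum over $j$ is $\ll(\ell^{2/3}+2^{\beta k-2\eta_1k/9})\pi_k$, which proves (\ref{bd}).

\step2 Assume (\ref{H}). Let $\rho$ be small with $\rho\ge2^{-\eta_1k/2}$, and put $\ell=\rho^{4\alpha}$. Call a function $R$ on $X$ \emph{$\rho$--small} if $|R|\ll\rho^{-\alpha}$, its Lipschitz constant is $O(\rho^{-1-\alpha})$, and $\|M_\ell R\|_{L^1(\mu)}\ll\rho^{\alpha/2}$. For such $R$ and any function $\Pi$ with $0\le\Pi\le1_{U_k}$,
\begin{equation}\label{weak}
\Big|\int\Pi(x)R(\Lambda_k(x))\,dx\Big|\ll\rho^{\alpha/3}\pi_k+\rho^{-\alpha}\sup_{|\xi|\le\ell8^{-k}}\|\Pi(\cdot+\xi)-\Pi\|_1 .
\end{equation}
To see this, translate $x$ by $\ell8^{-k}r$, average against $\omega_d$, and undo the translation in $\Pi$. By (\ref{shift}), this replaces $R$ by $M_\ell R$ with an admissible error. Then apply (\ref{H}), with $L=\rho^{-2}$, to a constant multiple of $\rho^\alpha|M_\ell R|$.

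Now take small numbers $\rho_k\ge2^{-\eta_1k/2}$ with $\rho_k/2\le\rho_{k+1}\le\rho_k$, and write $G_k=G_{k,\rho_k}$. Let $a$ be an $L$--function on $I$. For $j\ge t_0$ let $Y_j$ be a union of cubes of generation $j$. For $t_0\le k\le T$ put
$$\Pi_k=a\,1_{U_k\setminus\bigcup_{j<k}Y_j},\qquad\Theta_k=\int\Pi_k(x)\,G_k(\Lambda_k(x))\,dx .$$
Thus $\Theta_T=\int\Pi_T$. By (\ref{equi}) and Lemma \ref{L5},
\begin{equation}\label{start}
\Theta_{t_0}=P_{t_0}\Big(\int a+O\big(L2^{-\eta_1t_0}+\rho_{t_0}^{\alpha/2}\big)\Big).
\end{equation}
We claim that
\begin{equation}\label{tel}
|\Theta_{k+1}-\Theta_k|\ll P_k\Big(\rho_k^{\alpha/3}\pi_k+\rho_k^{-\alpha}\Big(L8^{-k}+\sum_{j\le k}8^{j-k}|Y_j|\Big)\Big).
\end{equation}

Write $\rho=\rho_k$. Up to $O(\rho^{-\alpha}P_k|Y_k|)$, the difference is the integral of $\chi_k\cdot(G_{k+1}\circ g)-G_k$, evaluated at $\Lambda_k(x)$, against $\Pi_k$. The functions $\chi_k$ and $\sS_\ell\chi_k$ agree outside $\partial_k(\ell)$. By (\ref{H}), replacing the first by the second costs $O(\rho^{-\alpha}\ell^{1/2}P_k\pi_k)$. Put
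$$R=P_k^{-1}\big((\sS_\ell\chi_k)\cdot(G_{k+1}\circ g)-G_k\big).$$
Since $F_k=\chi_k\cdot(F_{k+1}\circ g)$, outside $\partial_k(C\ell)$ we have
$$P_kM_\ell R=\chi_k\cdot\big(M_{8\ell}(G_{k+1}-F_{k+1})\big)\circ g-M_\ell(G_k-F_k).$$
So $R$ is $\rho$--small, by Lemma \ref{L5} and (\ref{holes}). Now (\ref{tel}) follows from (\ref{weak}) and (\ref{bd}).

\step3 Take $\pi_k=1$, $\rho_k=2^{-\eta_1k/2}$ and $Y_j=\emptyset$, and put $\eta_2=\alpha\eta_1/6$. We have $P_k\le2^{\beta(k-t_0)}P_{t_0}$, and we may assume that $\beta\le\eta_2/2$. So (\ref{start}) and (\ref{tel}) give
\begin{equation}\label{allk}
\Theta_k=P(t_0,T)\Big(\int a+O(L2^{-\eta_2t_0})\Big)\qquad(t_0\le k\le T).
\end{equation}
For $k=T$ this reads
\begin{equation}\label{tr}
\int_{U_T}a=P(t_0,T)\Big(\int a+O(L2^{-\eta_2t_0})\Big).
\end{equation}
The number $P(t_0,T)$ is the same for $d=1$ and $d=2$. Taking $a=1$ proves (\ref{T3a}) when $Q_0$ and $Q$ are powers of $4$. In general we shorten the range of $u$ in the first and last of the sets $\Omega(\phi_j)$. This affects neither (\ref{holes}) nor the rest of the argument.

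\step4 {\em For suitable $L_1$ and $C_2$, statement (\ref{H}) holds with $\pi_k=P(t_0,k)$.}

We use induction on $k$. Let $s=\lceil C\log_2L\rceil$ with $C$ a large constant, and let $C_3$ be another large constant. If $k\le C_3s$, then $\pi_k\ge2^{-\beta C_3s}$, and the statement follows from the case $\pi_k=1$ with $C_2=2CC_3$.

Otherwise put $k'=k-2s$ and enlarge $U_k$ to $U_{k'}$. Translate $x$ by $8^{s-k}r$ and average. By (\ref{shift}), and by (\ref{bd}) at $k'$ with $\ell=8^{-s}$,
$$\int_{U_k}\Phi(x,\Lambda_k(x))\,dx\le\int_{U_{k'}}M_{8^s}\Phi(x,\Lambda_k(x))\,dx+O(L^{-2}\pi_{k'}).$$

Let $a(x)=\int\Phi(x,\cdot)\,dm$. The function $|M_{8^s}\Phi(x,g^{2s}\Lambda)-a(x)|$ is an $8^{6s}$--function, and by (\ref{mix}) its integral is at most $L^{-3}$. By (\ref{H}) at $k'$, it contributes at most $2L^{-2}\pi_{k'}$ when $\beta$ is small.

Finally, apply (\ref{tr}) with starting time $\max\{t_0,s\}$, together with Lemma \ref{L4}(a). This gives
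$$\int_{U_{k'}}a\le2^{\beta s}\Big(\int a+O(L^{-2})\Big)\pi_{k'},$$
which is trivial if $k'\le t_0$. As $\pi_{k'}\le2^{2\beta s}\pi_k$, the induction is complete.

From now on $\pi_k=P(t_0,k)$.

\step5 {\em For $t_0\le k\le T$ we have}
\begin{equation}\label{qm}
\pi_kP_k\le2P_{t_0}.
\end{equation}
Fix a small constant $\rho_*$, and let $\rho\in[\rho_*/2,\rho_*]$. Apply Lemma \ref{L4}(c) to $\sS_\rho1_E$, where $E=\{\sS_\rho F_k>P_k\}$. If $\beta$ is small in terms of $\rho_*$, this gives $\|\sS_\rho F_k-P_k\|_1\ll\rho P_k$. So $G_{k,\rho}/P_k-1$ is $\rho$--small.

By Lemma \ref{L5}, $(G_{k,\rho}-G_{k,\rho/2})/P_k$ is $\rho$--small for every small $\rho$. Now sum (\ref{weak}), with $\Pi=1_{U_k}$, over the dyadic scales from $2^{-\eta_1k/2}$ to $\rho_*$, and use (\ref{bd}). For the $\Theta_k$ of Step 3 with $a=1$, we obtain
$$\Theta_k=P_k\big(|U_k|+O(\rho_*^{\alpha/3}\pi_k)\big).$$
By (\ref{allk}) and (\ref{tr}), the ratios $\Theta_k/P_{t_0}$ and $|U_k|/\pi_k$ are close to $1$. This proves (\ref{qm}).

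\step6 Put
$$\lambda=\limsup_{k\to\infty}k^{-1}\log_8(1/\pi_k).$$
By Lemma \ref{L4}(a), $\lambda\le\beta$ and $\lambda$ does not depend on $t_0$. Clearly it does not depend on $d$. Up to a countable set, the exceptional set in $I$ is the union over $t_0$ of the compact sets $U_\infty=\bigcap_kU_k$. To prove (\ref{T3b}), it therefore suffices to show that $\dim U_\infty=d-\lambda$ for large $t_0$.

By (\ref{tr}) and (\ref{bd}), the set $U_k$ meets $O(8^{dk}\pi_k)$ cubes of generation $k$. Hence $\dim U_\infty\le d-\lambda$.

Suppose that $\dim U_\infty<d-\sigma$, where $\lambda<\sigma<1/2$. For any $\delta>0$ we can then find a finite open cover of $U_\infty$ whose union lies in $\bigcup_{j\ge t_0}Y_j$, where $Y_j$ is a union of cubes of generation $j$ with $|Y_j|\le\delta8^{-\sigma j}$. Apply Step 2 with $a=1$ and $\rho_k=k^{-6/\alpha}$. By (\ref{start}), (\ref{tel}) and (\ref{qm}),
$$\frac{\Theta_T}{P_{t_0}}=1+O\Big(\frac1{t_0}+\delta\sum_{k\ge t_0}\frac{k^6\,8^{-\sigma k}}{\pi_k}\Big).$$
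The series converges because $\sigma>\lambda$. So for small $\delta$ we have $\Theta_T>0$ for every $T$. This means that the open cover contains none of the nested compact sets $U_T$, although it contains their intersection. The contradiction completes the proof. \done

\section{Remaining questions}

Corollary \ref{C1} decides the Hausdorff measure of $\cE(\psi)$ for every dimension function, but only when $\Delta$ is bounded. For larger $\psi$, Theorem \ref{T3} gives the exact dimension, and we have not determined the exact dimension function. We also do not know whether Theorem \ref{T3} holds for all $C^{(2)}$ curves, or how large $\kappa_1$ may be taken. We have not tried to optimise the exponent $1/5$ in $\Delta$.

\end{document}
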